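\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\wft}{\|w\|_{\mathrm{ft}}}
\newcommand{\ave}[1]{\langle #1\rangle}

\title[A counting proof of two-depth Journ\'e packing]
{A counting proof of two-depth Journ\'e packing for bi-parameter and
Zygmund rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
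We give a short deterministic proof of Martikainen's characterization of
the weights for which Journ\'e's covering lemma holds with two
embeddedness depths. We show that every member $I$ of an incomparable
family of bi-parameter or Zygmund dyadic rectangles has a subset $G_I$
with $|G_I|\geq|I|/4$ such that
\[
  \sum_I w(e_1(I),e_2(I))1_{G_I}\leq 2\sup_{N\geq0}\sum_{a=0}^N w(a,N-a)
\]
at every point, for every coordinatewise nonincreasing $w\geq0$. The
packing estimate and its sparse refinement follow by integration. The
constant $2560$ in these two estimates becomes $4$ and $8$ in the
bi-parameter setting, and $8$ and $16$ in the Zygmund setting. The sparse
subfamily can be chosen independently of the weight.
\end{abstract}
\maketitle

\section{Introduction}

The total measure of a family of dyadic rectangles can be far larger than
the measure of its union, even when the family is \emph{incomparable},
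meaning that none of its members contains another. Journ\'e \cite{Journe}
showed that a packing estimate is restored if each rectangle is discounted
according to how far it can be stretched inside an enlargement of the
union. Later versions are due to Pipher \cite{Pipher},
Cabrelli--Lacey--Molter--Pipher \cite{CLMP} and Hyt\"onen--Martikainen
\cite[Section 8.1]{HM}.

Martikainen \cite{Mar} recently found all monotone discounts $w(a,b)$ that
work when the stretching is measured in two directions. Both for
bi-parameter and for Zygmund rectangles, they are those with finite
\emph{fixed-total norm}
\[
  \wft:=\sup_{N\geq0}\sum_{a=0}^N w(a,N-a).
\]
His proof of sufficiency is probabilistic. It dominates the normalized
weight by probabilities attached to a random set of integers, deduces a
local overlap bound for pairs of rectangles at nearby scales, and feeds
that bound into a second random selection.

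We prove the same theorem by counting the rectangles through one point.
The sum along $a+b=N$ appears because a member of a list of $N+1$
rectangles has $a$ members before it and $N-a$ after it.

\subsection*{The settings and the theorem}

We keep the definitions of \cite{Mar}. Let $\calD^i$ be a dyadic grid in
$\R^{d_i}$, $i=1,2,3$. Each setting comes with a class of rectangles and a
basis $\calB$.
\begin{itemize}
\item \emph{Bi-parameter setting.} The rectangles are the products
$I=I^1\times I^2$ with $I^i\in\calD^i$, and $\calB$ consists of all of them.
\item \emph{Zygmund setting.} The rectangles are the products
$I=I^1\times I^2\times I^3$ with $I^i\in\calD^i$ and
$\ell(I^3)=\ell(I^1)\ell(I^2)$. The basis $\calB$ consists of the dyadic
products with $\ell(I^3)\leq\ell(I^1)\ell(I^2)$.
\end{itemize}
To state both cases together, we put $m:=1$ in the first setting and
$m:=2$ in the second.

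An \emph{admissible pair} $(\Omega,\calU)$ consists of a measurable set
$\Omega$ of finite measure and an incomparable family $\calU$ of rectangles
contained in $\Omega$. The \emph{halo} of $\Omega$ is
\[
  \widetilde\Omega:=\{M_{\calB}1_\Omega>1/2\}
  =\bigcup\{R\in\calB:|R\cap\Omega|>|R|/2\}.
\]
For $I\in\calU$ and $i=1,2$, let $I_i^{(k)}\in\calB$ be obtained from $I$
by passing to the $k$th dyadic ancestor of the factor $I^i$. The
\emph{depths} of $I$ are
\[
  e_i(I):=\max\{k\geq0:I_i^{(k)}\subset\widetilde\Omega\},\qquad i=1,2.
\]
They are finite because the halo has finite measure. A \emph{weight} is
always a function $w\colon\N^2\to[0,\infty)$ that is nonincreasing in each
variable, and it is \emph{admissible} if $\wft<\infty$. Put
\[
  W_w(I):=w(e_1(I),e_2(I)),\qquad H_w:=\sum_{I\in\calU}W_w(I)1_I.
\]
The union of a family $\calG$ is denoted by $\sh(\calG)$. We call $\calG$
\emph{$\eta$-sparse} if its members $I$ have pairwise disjoint measurable
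subsets of measure at least $\eta|I|$.

\begin{thm}[Martikainen's characterization, with smaller constants]
\label{thm:main}
In either setting, let $w$ be a weight, and let $C_w\in[0,\infty]$ be the
best constant such that
\begin{equation}\label{eq:packing}
  \int_\Omega H_w=\sum_{I\in\calU}W_w(I)|I|\leq C_w|\Omega|
\end{equation}
for all admissible pairs. Then
\[
  \wft\leq C_w\leq4m\wft,
\]
so a uniform estimate holds exactly when $\wft<\infty$. Moreover, every
admissible pair has a $1/8$-sparse subfamily $\calG_0\subset\calU$ such
that, for all admissible weights $w$,
\begin{equation}\label{eq:sparse}
  \int_\Omega H_w\leq8m\wft\,|\sh(\calG_0)|.
\end{equation}
\end{thm}

The main theorem of \cite{Mar} is this statement with $2560$ in place of
both $4m$ and $8m$, and with $\calG_0$ allowed to depend on $w$. We obtain
the upper bounds by integrating the following inequality.

\begin{thm}[Pointwise two-depth packing]\label{thm:pointwise}
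For every admissible pair in either setting, there are measurable sets
$G_I\subset I$, $I\in\calU$, with $|G_I|\geq|I|/4$ such that
\begin{equation}\label{eq:pointwise}
  \sum_{I\in\calU}W_w(I)1_{G_I}(x)\leq m\wft
\end{equation}
for every point $x$ and every admissible weight $w$.
\end{thm}

\subsection*{How the pointwise estimate is proved}

In the bi-parameter setting, $G_I$ is what is left of $I$ after we remove
all members of $\calU$ that are more than $e_i(I)$ generations longer than
$I$ in some direction $i$. Suppose that $x\in G_I$ for $N+1$ rectangles
$I$. By incomparability, they can be listed so that the first sides
strictly decrease and the second sides strictly increase. The rectangle in
position $a$, $0\leq a\leq N$, is then shorter than $a$ of the others in
the first direction and shorter than $N-a$ of them in the second. As $x$
was not removed from it, its depths are at least $a$ and $N-a$, and
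\eqref{eq:pointwise} follows. In the Zygmund setting we make the same count
twice, once on each side of the rectangle through $x$ with the longest
third side.

\subsection*{Relation to earlier arguments}

Several ingredients are known, and we reprove them. Lemma \ref{lem:half} is
the usual density step in Journ\'e's lemma; compare
\cite[Section 3.1]{CLMP} and \cite[Section 6.2]{Mar}. The closest
precedents for $G_I$ are the major subsets in
\cite[Sections 4.3 and 5.3]{Mar}, from which only the long rectangles
preceding $I$ in a fixed order are removed. The opposite ordering of the
sides of incomparable rectangles is classical \cite[Section 1.1]{CLMP}, and
it drives Rey's exponential overlap theorem \cite{Rey}. Ordering Zygmund
rectangles by their third sides goes back to C\'ordoba \cite{Cordoba} and
is also used in \cite{Mar}. The selection in Lemma \ref{lem:greedy} is that
of C\'ordoba--Fefferman \cite{CF}, and the examples giving $C_w\geq\wft$
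are Martikainen's. What we add is Theorem \ref{thm:pointwise}, through the
count in Lemma \ref{lem:count} and the fiber argument in Section
\ref{sec:zygmund}.

Sections \ref{sec:tools}--\ref{sec:zygmund} contain the whole proof of
Theorems \ref{thm:main} and \ref{thm:pointwise}. Section
\ref{sec:marginals} is a supplement. It recovers the random sparse families
from which \cite{Mar} derives exponential integrability for admissible
weights.

\subsection*{Notation and conventions}

The set $\N$ contains $0$. Dyadic cubes are half-open, and $\ell(Q)$ is the
side length of $Q$. In each grid, the cubes of side length $2^k$ partition
the space for every $k\in\mathbb Z$, and intersecting cubes are nested.
Families of dyadic rectangles are countable, so all sets constructed below
are measurable. The average of $f$ over $Q$ is $\ave{f}_Q$, and
$M_{\mathcal E}f:=\sup_{R\in\mathcal E}\ave{|f|}_R1_R$.

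\section{Elementary tools for weighted packing}\label{sec:tools}

Fix an admissible pair $(\Omega,\calU)$ in either setting and an admissible
weight $w$.

\subsection{Removing the long rectangles}

For $I\in\calU$ and $i=1,2$, define
\[
  r_i(I):=2^{e_i(I)}\ell(I^i),\qquad
  A_I^i:=I\setminus\bigcup\{J\in\calU:\ell(J^i)>r_i(I)\}.
\]
Thus
\begin{equation}\label{eq:short}
  J\in\calU,\quad J\cap A_I^i\neq\varnothing
  \quad\Longrightarrow\quad \ell(J^i)\leq r_i(I).
\end{equation}

\begin{lem}[Half of each rectangle remains]\label{lem:half}
We have $|A_I^i|\geq|I|/2$, and on $I$ the indicator of $A_I^i$ does not
depend on the variable $x_i$.
\end{lem}

\begin{proof}
By symmetry, take $i=1$. Write rectangles as $J=J^1\times J'$, and let $P$
be the ancestor of $I^1$ with side length $2r_1(I)$. If $J\in\calU$ meets
$I$ and $\ell(J^1)>r_1(I)$, then $J^1\supset P$. Let $F$ be the union of
the sets $J'\cap I'$ over these $J$. Then
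\[
  A_I^1=I^1\times(I'\setminus F),\qquad P\times F\subset\Omega.
\]
The rectangle $P\times I'=I_1^{(e_1(I)+1)}$ belongs to $\calB$ and is not
contained in $\widetilde\Omega$. Hence $\Omega$ occupies at most half of
it, and so $|F|\leq|I'|/2$.
\end{proof}

\subsection{Counting the rectangles through a point}

\begin{lem}[The fixed-total count]\label{lem:count}
Suppose that the members of $\calV\subset\calU$ have a common point and
that
\begin{equation}\label{eq:close}
  \ell(J^i)\leq r_i(I)\qquad\text{for all }I,J\in\calV\text{ and }i=1,2.
\end{equation}
Then $\sum_{I\in\calV}W_w(I)\leq\wft$.
\end{lem}

\begin{proof}
The hypotheses pass to subfamilies, so we may assume that $\calV$ is finite
and nonempty. If $I,J\in\calV$ satisfy $\ell(I^1)\leq\ell(J^1)$ and
$\ell(I^2)\leq\ell(J^2)$, then in the Zygmund setting also
$\ell(I^3)\leq\ell(J^3)$. In either setting the common point gives
$I\subset J$, and therefore $I=J$. Consequently, we can write
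$\calV=\{R_0,\ldots,R_N\}$ with
\[
  \ell(R_0^1)>\cdots>\ell(R_N^1),\qquad
  \ell(R_0^2)<\cdots<\ell(R_N^2).
\]
Side lengths are powers of two, so \eqref{eq:close} yields
\[
  2^a\ell(R_a^1)\leq\ell(R_0^1)\leq r_1(R_a),\qquad
  2^{N-a}\ell(R_a^2)\leq\ell(R_N^2)\leq r_2(R_a).
\]
That is, $e_1(R_a)\geq a$ and $e_2(R_a)\geq N-a$. By monotonicity,
\[
  \sum_{a=0}^NW_w(R_a)\leq\sum_{a=0}^Nw(a,N-a)\leq\wft.\qedhere
\]
\end{proof}

\subsection{From a pointwise bound to a sparse family}

\begin{lem}[Integration and greedy selection]\label{lem:greedy}
If the conclusion of Theorem \ref{thm:pointwise} holds for
$(\Omega,\calU)$, then $\int_\Omega H_w\leq4m\wft|\Omega|$, and
\eqref{eq:sparse} holds for a $1/8$-sparse family $\calG_0\subset\calU$
that does not depend on $w$.
\end{lem}

\begin{proof}
For the first claim, integrate \eqref{eq:pointwise} over $\Omega$ and use
$|I|\leq4|G_I|$.

For the second, arrange $\calU$ in any finite or infinite sequence. Go
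through it in order, and accept $I$ into $\calG_0$ if the part of $I$
outside the previously accepted rectangles has measure at least $|I|/8$.
These parts of the accepted rectangles are pairwise disjoint, so $\calG_0$
is $1/8$-sparse. Put $S:=\sh(\calG_0)$. Every $I\in\calU$, accepted or not,
satisfies $|I\setminus S|<|I|/8$, and hence
\begin{equation}\label{eq:eighth}
  |G_I\cap S|\geq|G_I|-|I\setminus S|\geq|I|/8.
\end{equation}
Integrating \eqref{eq:pointwise} over $S$ now gives
\[
  \sum_{I\in\calU}W_w(I)|I|\leq8\sum_{I\in\calU}W_w(I)|G_I\cap S|
  \leq8m\wft|S|.\qedhere
\]
\end{proof}

It remains to prove, in each setting, the lower bound for $C_w$ and Theorem
\ref{thm:pointwise}.

\section{Packing in the bi-parameter setting}\label{sec:biparameter}

\subsection{Layers and the lower bound}\label{sec:layers}

We use the example of \cite[Section 4.1]{Mar}. Fix $N\geq0$ and cubes
$Q^i\in\calD^i$ of side length $1$, and let $\Omega:=Q^1\times Q^2$. For
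$0\leq a\leq N$, the $a$th \emph{layer} is the partition of $\Omega$ into
dyadic rectangles with $\ell(I^1)=2^{-a}$ and $\ell(I^2)=2^{-(N-a)}$. The
union $\calU$ of the layers is incomparable, because $\ell(I^1)\ell(I^2)$
is the same for all its members.

If $R\in\calB$ meets $\Omega$ without being contained in it, then
$R^j\supsetneq Q^j$ for some $j$, and so $|R\cap\Omega|\leq|R|/2$. Thus
$\widetilde\Omega\subset\Omega$, and a member of $\calB$ lies in
$\widetilde\Omega$ exactly when it lies in $\Omega$. The rectangles of the
$a$th layer therefore have depths $(a,N-a)$, and for every weight $w$,
\begin{equation}\label{eq:layers}
  \sum_{I\in\calU}W_w(I)|I|=|\Omega|\sum_{a=0}^Nw(a,N-a).
\end{equation}
Since $N$ is arbitrary, $C_w\geq\wft$.

\subsection{The pointwise estimate}

\begin{proof}[Proof of Theorem \ref{thm:pointwise} in the bi-parameter
setting]
Put $G_I:=A_I^1\cap A_I^2$. By Lemma \ref{lem:half}, we have
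$A_I^1=I^1\times B^2$ and $A_I^2=B^1\times I^2$, where $B^i\subset I^i$ and
$|B^i|\geq|I^i|/2$. Hence $|G_I|=|B^1||B^2|\geq|I|/4$. For any $x$, the
family $\{I\in\calU:x\in G_I\}$ satisfies \eqref{eq:close} because of
\eqref{eq:short}. Lemma \ref{lem:count} gives \eqref{eq:pointwise} with
$m=1$.
\end{proof}

\section{Packing in the Zygmund setting}\label{sec:zygmund}

\subsection{Lifted layers and the lower bound}

As in \cite[Section 5.1]{Mar}, take the product of the set $\Omega$ and of
each rectangle in Subsection \ref{sec:layers} with one fixed cube
$Q^3\in\calD^3$ of side length $2^{-N}$. This gives an admissible pair in
the Zygmund setting. The halo argument in that subsection does not depend
on the number of factors, so the $a$th layer still has depths $(a,N-a)$.
Hence \eqref{eq:layers} holds, and $C_w\geq\wft$.

\subsection{The longest third side}

Now fix an arbitrary admissible pair in the Zygmund setting. Both $A_I^1$
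and $A_I^2$ may depend on $x_3$, so Lemma \ref{lem:half} no longer bounds
their intersection from below. We will instead use one of the two sets at a
time. By a \emph{fiber} of $I$ we mean a set $\{(x_1,x_2)\}\times I^3$ with
$(x_1,x_2)\in I^1\times I^2$.

\begin{lem}[Two reference scales]\label{lem:scales}
There are measurable functions $t_1,t_2$ on $\R^{d_1+d_2+d_3}$, with values
in $[0,\infty]$, such that for every $I\in\calU$ and every fiber $L$ of
$I$:
\begin{enumerate}
\item[(i)] $t_1$ and $t_2$ are constant on $L$;
\item[(ii)] $t_i\geq\ell(I^i)$ on $L$ for at least one $i\in\{1,2\}$;
\item[(iii)] for each $i\in\{1,2\}$, if $L$ meets $A_I^i$, then
$t_i\leq r_i(I)$ on $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $\calU$ is finite, and list it in order of nonincreasing
third side length. Let $t_i(x)$ be the $i$th side length of the first
listed rectangle that contains $x$, and let $t_i(x):=0$ if there is none.

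Given $I$ and $L$, let $T$ be the first listed rectangle that meets $L$. It
comes no later than $I$, so $\ell(T^3)\geq\ell(I^3)$. Hence
$T^3\supset I^3$ and $T\supset L$. It follows that $t_i=\ell(T^i)$ on all
of $L$, which is (i). Property (ii) follows from
\[
  \ell(T^1)\ell(T^2)=\ell(T^3)\geq\ell(I^3)=\ell(I^1)\ell(I^2).
\]
If $L$ meets $A_I^i$, then so does $T$, and \eqref{eq:short} gives (iii).

If $\calU$ is infinite, take finite families $\calU_n\uparrow\calU$ and
define $t_{i,n}$ by listing only $\calU_n$. The sets $A_I^i$ are unchanged,
and the same argument proves (i)--(iii) for $t_{1,n},t_{2,n}$ whenever
$I\in\calU_n$. Put $t_i:=\limsup_nt_{i,n}$. Properties (i) and (iii) pass
to the upper limit. So does (ii), because for fixed $I$ and $L$ one of the
two indices works for infinitely many $n$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise} in the Zygmund setting]
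Put $G_I:=G_I^1\cup G_I^2$, where
\[
  G_I^1:=A_I^2\cap\{\ell(I^1)\leq t_1\leq r_1(I)\},\qquad
  G_I^2:=A_I^1\cap\{\ell(I^2)\leq t_2\leq r_2(I)\}.
\]
If $x\in G_I^1\cap G_J^1$, then $\ell(J^1)\leq t_1(x)\leq r_1(I)$. Also
$x\in J\cap A_I^2$, so $\ell(J^2)\leq r_2(I)$ by \eqref{eq:short}. Thus
Lemma \ref{lem:count} applies to $\{I\in\calU:x\in G_I^1\}$. By symmetry it
applies to $\{I\in\calU:x\in G_I^2\}$ as well, and adding the two bounds
gives \eqref{eq:pointwise} with $m=2$.

To estimate $|G_I|$, let $L$ be the fiber of $I$ over $(x_1,x_2)$. Denote
by $\alpha$, $\beta$ and $\gamma$ the proportions of $L$ occupied by
$A_I^1$, $A_I^2$ and $G_I$, measured in the variable $x_3$. By Lemma
\ref{lem:half},
\[
  \alpha=\alpha(x_2),\qquad \beta=\beta(x_1),\qquad
  \ave{\alpha}_{I^2}\geq\tfrac12,\qquad \ave{\beta}_{I^1}\geq\tfrac12.
\]
We claim that $\gamma\geq\alpha\beta$. This is clear if $\alpha\beta=0$.
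Otherwise $L$ meets both $A_I^1$ and $A_I^2$, and Lemma \ref{lem:scales}
provides an index $i$ with $\ell(I^i)\leq t_i\leq r_i(I)$ on all of $L$.
Then $G_I$ contains $L\cap A_I^2$ if $i=1$, and $L\cap A_I^1$ if $i=2$. In
both cases $\gamma\geq\min\{\alpha,\beta\}\geq\alpha\beta$. Fubini's
theorem now gives
\[
  \frac{|G_I|}{|I|}=\ave{\gamma}_{I^1\times I^2}
  \geq\ave{\alpha}_{I^2}\ave{\beta}_{I^1}\geq\frac14.\qedhere
\]
\end{proof}

Together with Lemma \ref{lem:greedy} and the two lower bounds, this proves
Theorem \ref{thm:main}.

\section{Inclusion probabilities and higher integrability}
\label{sec:marginals}

The argument of \cite{Mar} also produces a random $1/8$-sparse family that
contains each $I$ with probability at least $W_w(I)/(160\wft)$. This
by-product follows from Theorem \ref{thm:pointwise} too. We use the
alteration method \cite[Chapter 3]{AS}, as Martikainen does in
\cite[Section 2.5]{Mar}, but we need no order on the rectangles and no
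division of pairs into near and far.

\begin{cor}[Random sparse subfamilies]\label{cor:marginals}
For every admissible pair in either setting and every nonzero admissible
weight $w$, there is a random family $\calG\subset\calU$ that is
$1/8$-sparse for every outcome and satisfies
\[
  \mathbb P(I\in\calG)\geq\frac{W_w(I)}{8m\wft},\qquad I\in\calU.
\]
\end{cor}

\begin{proof}
Let $\xi_I\in\{0,1\}$ be independent random variables with means
$p_I:=W_w(I)/(4m\wft)\leq1/4$. Define
\[
  Z_I:=\sum_{J\neq I}\xi_J|G_I\cap G_J|,\qquad
  \calG:=\{I\in\calU:\xi_I=1,\ Z_I\leq|G_I|/2\}.
\]
Integrating \eqref{eq:pointwise} over $G_I$ gives
$\mathbb EZ_I\leq|G_I|/4$. Since $Z_I$ is independent of $\xi_I$, Markov's
inequality yields $\mathbb P(I\in\calG)\geq p_I/2$. The sets
$G_I\setminus\bigcup_{J\neq I,\,\xi_J=1}G_J$, $I\in\calG$, are pairwise
disjoint, and each has measure at least $|G_I|-Z_I\geq|I|/8$.
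\end{proof}

\begin{rem}[Higher moments without randomness]
The usual duality argument for sparse families also applies directly to
\eqref{eq:pointwise}. Let $S=\sh(\calG_0)$ be as in Lemma \ref{lem:greedy}.
For $g\geq0$, \eqref{eq:eighth} and \eqref{eq:pointwise} give
\[
  \int H_wg=\sum_{I\in\calU}W_w(I)|I|\ave{g}_I
  \leq8\sum_{I\in\calU}W_w(I)\int_{G_I\cap S}M_{\calU}g
  \leq8m\wft\int_SM_{\calU}g.
\]
An incomparable family $\calU$ of products of $m+1$ dyadic cubes satisfies
$\|M_{\calU}\|_{L^p\to L^p}\leq C(p/(p-1))^m$ for $1<p\leq2$, where $C$
depends only on the dimensions. This is \cite[Theorem 3.1]{Mar2}; the
planar case is due to Rey \cite{Rey}. H\"older's inequality and duality
therefore give
\[
  \|H_w\|_{L^q}\leq8mC\,q^m\wft\,|\sh(\calG_0)|^{1/q},
  \qquad 2\leq q<\infty.
\]
This growth in $q$ corresponds to the exponential and square-root
exponential integrability proved in \cite{Mar}, and here one family
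$\calG_0$ serves all weights.
\end{rem}

\end{document}
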